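# Partitioning of a Self-Repelling Chain between Two Cavities: The Exact Turnover Law and the Limits of Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

<u>Abstract:</u> The partition coefficient $K$ of a Gaussian chain with contact repulsion, confined to two spheres joined by a thin conduit, is derived without a mean-field approximation. One asymptotically exact formula covers ideal and strongly repelling chains. For strong repulsion, $\ln K$ grows quadratically with chain length and peaks at $B(1-V_2^2/V_1^2)$, where $B$ is the conduit barrier and $V_1>V_2$ are the cavity volumes. At $V_1/V_2$ times the peak length, the chain jumps into a state bridging both cavities. It is also proved that the mean-field equations, even with all excited states, miss the barrier to leading order and hence miss this peak.

PACS numbers: 36.20.Ey, 05.40.Fb, 05.70.Fh

Entropic traps, chromatographic columns and porous membranes sort macromolecules by letting them choose between large and small voids. The sorting is measured by $K=\langle M_1\rangle/\langle M_2\rangle$, the ratio of the mean monomer numbers in a large cavity 1 and a small cavity 2. To design a separation, one needs to know how large $K$ can be made, and at what chain length $M$.

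The classical theory [1] assigns the whole chain to one cavity or the other. For an ideal chain of Kuhn length $b$ in spheres of radii $R_1>R_2$ it gives

$$\ln K\simeq \frac{\pi^2b^2M}{6}\left(R_2^{-2}-R_1^{-2}\right).\tag{1}$$

Tsonchev and Coalson [2] included excluded volume by solving mean-field equations numerically for two fused spheres. They found that $\ln K$ passes through a maximum and then falls to a value set by the volume ratio. They also found that ground state dominance fails for a very narrow aperture. With Duncan, they showed that the mean-field solution is unique [3].

The mean-field approximation is uncontrolled, however. Monte Carlo simulations [4] confirmed a turnover but disagreed substantially with the mean-field curve, except for long chains. The authors traced the error to jumps of the whole chain between the spheres, and proposed "welding" together solutions for the separate regions.

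The free energy of a chain shared between cavities has since been studied by self-consistent fields and by simulation [5], and bridging DNA molecules have been imaged [6]. Wang *et al.* [7] simulated the transition from one-cavity to two-cavity occupation. They used blob arguments to explain its location and the division of monomers in proportion to volume. The closest rigorous work [8] derives a nonlinear Schrödinger functional for many paths that repel one another through a pair potential, with neither self-contacts nor a conduit. We know of no derivation of $K$ for the interacting chain itself.

In this letter we give such a derivation. We define the model, state the result and examine its limits. We then prove it by matching upper and lower bounds, and finally determine when the mean-field equations can be trusted.

Lengths are measured in a unit $R$ comparable to the cavity radii. The spheres $\Omega_1,\Omega_2$ have fixed volumes $V_1>V_2$, with $V=V_1+V_2$, and are separated by a fixed gap $L$. An open cylinder $\mathcal C$ of radius $a$ joins their centers. The container is $\Omega=\Omega_1\cup\Omega_2\cup\mathcal C$, and the barrier is

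$$B=j_0L/a,$$

where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$. Sealed cavities, with $a=0$ and $B=\infty$, are allowed.

The chain is a Brownian path $x_t$, $0\le t\le T$, with generator $\nabla^2$. Let $W$ be Wiener measure with the starting point integrated over space. A set $\mathcal A$ of paths confined to $\Omega$ has the Edwards weight

$$Z[\mathcal A]=\int_{\mathcal A}dW\,e^{-z(I-cT)},\qquad I=\iint_{t-s\ge\varepsilon}\delta(x_t-x_s)\,ds\,dt .\tag{2}$$

The cutoff $\varepsilon$ is one Kuhn segment. As usual, $I$ is the $L^2$ limit obtained by smoothing the delta function [9]. The constant $c=\int_\varepsilon^\infty p_u\,du$, with $p_u=(4\pi u)^{-3/2}$, cancels from all averages. In terms of the excluded volume $\lambda$,

$$\varepsilon=\frac{b^2}{6R^2},\quad T=M\varepsilon,\quad z=\frac{\lambda}{R^3\varepsilon^2},\quad g=zT,\quad U=\frac{gT}{2}=\frac{\lambda M^2}{2R^3}.\tag{3}$$

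The normalized monomer distribution is $m=T^{-1}\int_0^T\delta_{x_t}\,dt$, so $M_i=M\,m(\Omega_i)$. Free energies, in thermal units, are of order $\Lambda=T(1+g)$.

We consider any sequence of systems for which

$$a\to0,\qquad(1+g)\varepsilon\to0,\qquad \frac{(1+z)\ln^2\varepsilon}{T}\to0 .\tag{4}$$

The second condition says that the Kuhn length and the volume fraction are small. Up to the logarithm, the third says that the chain is strongly confined and satisfies the usual criterion for weak density fluctuations, $Mb^6/R^3\gg\lambda$. Note that $T\to\infty$ and $z/T\to0$, while $g$ is unrestricted.

For a region $D$ define

$$F(D)=\min_\psi\Big[T\!\int|\nabla\psi|^2+U\!\int\psi^4\Big],\qquad \int\psi^2=1,\quad\psi|_{\partial D}=0.\tag{5}$$

Write $F_1,F_2,F_{12}$ for $D=\Omega_1,\Omega_2,\Omega_1\cup\Omega_2$. Passing to a subsequence, we may assume that $g\to g_*\in[0,\infty]$ and $B/\Lambda\to\beta\in[0,\infty]$. The ratio $F(D)/\Lambda$ is an infimum of affine functions of $g/(1+g)$. It is concave and upper semicontinuous, hence continuous, and so has a limit $e(D)$. Dilating the smaller sphere shows that $e_1<e_2$.

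For finite $g_*$, let $\rho_D=\psi^2$ be the minimizing density at coupling $g_*$. It is unique when $g_*>0$, by strict convexity in $\psi^2$. For $g_*=\infty$, let $\rho_D$ be uniform on $D$.

Our main result is that, under (4),

$$\boxed{\;\ln K=\min\{F_2,\,B+F_{12}\}-\min\{F_1,\,B+F_{12}\}+o(\Lambda).\;}\tag{6}$$

For $g_*>0$ we also obtain the typical state of the chain, with convergence meant weakly and in probability:

(a) If $\beta+e_{12}>e_1$, the chain avoids the small sphere with probability tending to one, and $m\to\rho_{\Omega_1}$.

(b) If $\beta+e_{12}<e_1$, then $m\to\rho_{\Omega_1\cup\Omega_2}$. Hence $K$ tends to the ratio of the weights of this density in the two spheres.

Without excluded volume $F_{12}=F_1$, and Eq. (6) reduces to Eq. (1) capped at the value $B$. For strong repulsion, $g\to\infty$, one has $F(D)\simeq U/|D|$. Then, up to $o(U)$,

$$\ln K=\begin{cases}U\,(1/V_2-1/V_1), & U\le BVV_2/V_1,\\[2pt] B-UV_2/(VV_1), & BVV_2/V_1\le U\le BVV_1/V_2,\\[2pt] 0,& U\ge BVV_1/V_2 .\end{cases}\tag{7}$$

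Inside the last range, (b) gives the sharper statement $K\to V_1/V_2$. With the volumes now in physical units, the peak height, peak position and bridging length are

$$\ln K_{\max}\simeq B\Big(1-\frac{V_2^2}{V_1^2}\Big),\qquad M_{\rm peak}\simeq\Big(\frac{2BVV_2}{\lambda V_1}\Big)^{1/2},\qquad M_{\rm bridge}\simeq\frac{V_1}{V_2}M_{\rm peak}.\tag{8}$$

For $R_2/R_1=0.8$, the peak height is $0.74B$ and $M_{\rm bridge}\simeq1.95M_{\rm peak}$. The turnover therefore occurs while the typical chain still avoids the small sphere, and is caused by rare bridging configurations. At $M_{\rm bridge}$ the fraction $M_2/M$ jumps from $0$ to $V_2/V$.

We now prove these statements. Below, $\|\cdot\|$ is the $L^2$ norm and $\gamma>0$ is a small fixed number, sent to zero last. Constants $C$ may depend on fixed auxiliary choices, but do not vary along the sequence (4).

*The upper bounds* rest on an estimate for the unconfined chain. Let $f\ge0$ be continuous with compact support. We claim that for every fixed $q>0$,

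$$\sup_x\mathbb E_x\,e^{qX}\le e^{o(\Lambda)},\qquad X=z(cT-I)+g\int_0^Tf(x_t)\,dt-U\|f\|^2 .\tag{9}$$

In words, no arrangement on small scales lets the chain pay appreciably less than the mean-field price for its density. The proof combines Varadhan's dyadic decomposition [10] with Hoeffding's splitting of a pair sum into independent sums [11]. It uses two elementary facts.

First, let $Y=\iint\delta(x_s-x'_t)\,ds\,dt$ for two independent Brownian bridges of duration $\tau$ with arbitrary end points. Then

$$\mathbb EY^2\le C\tau .\tag{10}$$

By scaling, take $\tau=1$. The second moment is a time integral of the Gaussian density of $(x_s-x'_t,\;x_{s'}-x'_{t'})$ at the origin. If $\Sigma,\Sigma'$ are the $2\times2$ covariance matrices of one coordinate of each bridge, this density is at most

$$C\det(\Sigma+\Sigma')^{-3/2}\le C(\det\Sigma\,\det\Sigma')^{-3/4}.$$

For $s<s'$ we have $\det\Sigma=4s(s'-s)(1-s')$, so the integral converges. Moreover $\mathbb EY=\int\rho\rho'$, where $\rho,\rho'$ are the mean occupation densities. Hence $\int\rho\rho'\le C\tau^{1/2}$, and in particular $\|\rho\|^2\le C\tau^{1/2}$.

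Second, suppose variables $Y_i\ge0$ can be sorted into $k$ classes, those within each class being independent. The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$, and Hölder's inequality over the classes, give for $\zeta>0$

$$\mathbb E\exp\Big[\zeta\sum_i(\mathbb EY_i-Y_i)\Big]\le\exp\Big[\frac{k\zeta^2}{2}\sum_i\mathbb EY_i^2\Big].\tag{11}$$

By (4), we can choose $\tau\ge\varepsilon$ with $n=T/\tau$ an integer, $(1+g)\tau\to0$ and $T^2\tau\to\infty$. Let $I_0$ be the part of $I$ with $t-s\le\tau$. Its mean is

$$\mathbb EI_0=\int_\varepsilon^\tau(T-u)p_u\,du\ge cT-CT\tau^{-1/2},$$

and $zT\tau^{-1/2}=o(U)$.

Split $I_0$ into terms with $t-s\in[d,2d]$ and $s\in[jd,(j+1)d]$, where $d=\varepsilon,2\varepsilon,4\varepsilon,\ldots$ runs over $O(|\ln\varepsilon|)$ scales. Each term depends only on the increments in $[jd,(j+3)d]$, so three classes suffice at each scale. Cutting that interval into six bridges and using (10) bounds the second moment of the term by $Cd$. Each scale has at most $2T/d$ terms. Thus (11) and (4) give

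$$\mathbb E\,e^{qz(\mathbb EI_0-I_0)}\le\exp(Cq^2z^2T\ln^2\varepsilon)=e^{o(U)} .\tag{12}$$

For the remaining contacts, cut the chain into $n$ blocks of duration $\tau$. Call a block *wild* if it strays more than $A\sqrt\tau$ from its starting point. Call it *short* if its two ends are within $A\sqrt\tau$ of each other. Choose $A=A(\gamma)$ so large that a block is wild with probability at most $\gamma$, and that a short bridge has at least a fraction $1-\gamma$ of its mean occupation within $2A\sqrt\tau$ of its start.

Condition on the ends of all blocks, which makes the blocks independent bridges. Denote this conditional mean by $\mathbb E'$. Tile space with cubes of side $\ell=A\sqrt\tau/\gamma$, and assign each short block to the cube in which it starts. Put $\bar f=1+\sup f$. In each cube, divide the assigned blocks into groups of size

$$k=\lceil2\bar f\,T\ell^3/\tau\rceil\le CT\tau^{1/2},$$

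leaving at most one incomplete group. Let $S$ be the sum of the contacts between blocks that share a group and are not adjacent along the chain. Then $I\ge I_0+S$.

Consider a group of $r$ blocks with mean occupation densities $\rho_i$. Removing the diagonal and adjacent pairs, and applying Cauchy–Schwarz on the cube enlarged by $2A\sqrt\tau$ on each side, gives

$$\mathbb E'S_{\rm group}\ge\tfrac12\Big\|\sum\rho_i\Big\|^2-Cr\tau^{1/2}\ge\frac{(1-\gamma)^2}{(1+4\gamma)^3}\,\frac{(r\tau)^2}{2\ell^3}-Cr\tau^{1/2}.$$

Let $f_\square$ be the value of $f$ at the center of the cube. For any group,

$$\frac{(r\tau)^2}{2\ell^3}\ge Tf_\square\,r\tau-\tfrac12T^2f_\square^2\,\ell^3 .$$

For a complete group the last term can be dropped, by the choice of $k$. It therefore appears at most once per cube.

Now sum over the groups. A block that is not wild is short, and on it $f(x_t)=f_\square+o(1)$ uniformly, because $\ell\to0$. If $N$ is the number of wild blocks, it follows that

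$$X\le z(\mathbb EI_0-I_0)+z(\mathbb E'S-S)+\bar f\,g\tau N+C_f\gamma U+o(U),\tag{13}$$

where $C_f$ depends only on $f$.

Label the members of each group $1,\ldots,k$, and classify pairs by the sum of their labels modulo $k$. Pairs in one class are disjoint, hence conditionally independent. There are at most $nk$ pairs in all. By (10) and (11),

$$\mathbb E'e^{qz(\mathbb E'S-S)}\le\exp(Cq^2z^2nk^2\tau)\le\exp(Cq^2U\,g\tau)=e^{o(U)} .$$

Finally, $N$ is binomial and $g\tau\to0$, so eventually $\mathbb Ee^{q\bar fg\tau N}\le e^{4q\bar f\gamma U}$. Apply Hölder's inequality to the three random terms of (13), and let $\gamma\to0$. This proves (9).

To use (9), write the weight in (2) as $e^Xe^{U\|f\|^2}e^{-g\int f(x_t)dt}$. Hölder's inequality with $q$ arbitrarily large, together with $f\ge0$, gives

$$\limsup\frac{\ln Z[\mathcal A]}{\Lambda}\le\limsup\frac1\Lambda\Big[U\|f\|^2+\ln\int_{\mathcal A}dW\,e^{-g\int f(x_t)dt}\Big].\tag{14}$$

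For paths confined to an open set $D'$, the integral is at most $|D'|e^{-TE(D')}$. Here $E(D')$ is the lowest Dirichlet eigenvalue of $-\nabla^2+gf$ on $D'$. For each of our three regions $D$ we can choose $f$ so that

$$\|f-\rho_D\|\le\gamma,\qquad\liminf\frac{TE(D\cup\mathcal C)-U\|f\|^2}{\Lambda}\ge e(D)-\gamma .\tag{15}$$

If $g_*=\infty$, take $f=1/|D|$ on a small neighborhood of $\overline D$ and of the conduit axis, falling to zero just outside it. Then $E\ge g/|D|$, which gives (15).

If $g_*<\infty$, take $f=\rho_D=\psi^2$. Convexity in $\psi^2$ shows that the minimizer $\psi$ is a ground state of $-\nabla^2+g_*\psi^2$ on $D$, so $TE(D)-U\|f\|^2=F(D)+o(\Lambda)$. Also $E(D\cup\mathcal C)-E(D)\to0$. Indeed, the normalized ground states are bounded in $H^1$, and any limit of them vanishes outside $D$.

Every confined path lies in one of three sets: $\mathcal A_1$ (avoiding $\Omega_2$), $\mathcal A_2$ (avoiding $\Omega_1$), or $\mathcal A_{12}$ (meeting both). Equations (14) and (15) bound the first two. The third requires the barrier.

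Let $\xi$ be the axial coordinate, so that the part of $\Omega$ with $0\le\xi\le L$ is a tube, and let $r$ now be the distance from the axis. For $\omega=(1-\gamma)j_0/a$, the functions $e^{\pm\omega\xi}J_0(\omega r)$ are harmonic, and $J_0(\omega r)\ge1/C$ in the tube. By optional stopping, a path advances an axial distance $d$ inside the tube with probability at most $Ce^{-\omega d}$.

An attempt started at $\xi=\gamma L$ thus returns to $\xi=0$ without touching the wall with probability at most $1/2$, for small $a$. It reaches $\xi=L$ first with probability at most $Ce^{-\omega(1-\gamma)L}$. Summing over successive attempts, in either direction, shows that a traversal has probability at most $e^{-(1-o(1))B}$ from any starting point. Remaining in the tube for a time $1/2$ is less likely still, with probability $O(e^{-j_0^2/2a^2})$.

A path in $\mathcal A_{12}$ either traverses the tube within unit time or stays in it for a unit time. Hence one of the two events just estimated occurs in one of $O(T)$ fixed time windows of length at most 2. A confined piece of length $s$ on either side of the window has weight at most $Ce^{-(s-1)E(\Omega)}$, uniformly in its attached end. This follows from the spectral theorem and one unit of heat-kernel smoothing. Since $E(\Omega)\le C(1+g)=o(\Lambda)$, the integral in (14) is at most

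$$\exp[-TE(\Omega)-(1-o(1))B+o(\Lambda)].$$

We conclude that

$$\limsup\frac{\ln Z[\mathcal A_i]}{\Lambda}\le-e_i,\qquad\limsup\frac{\ln Z[\mathcal A_{12}]}{\Lambda}\le-\beta-e_{12}.\tag{16}$$

These bounds improve for atypical densities. Fix a nonzero continuous $v\ge0$ of compact support and $\eta>0$. Restrict any of the three sets to paths with $\int v\,dm\ge\int v\rho_D+\eta$. Use (14) with $f+sv$ in place of $f$, where $s=\eta/\|v\|^2$. The exponent changes by at most

$$U\Big[2s\!\int\! v\,(f-\rho_D)+s^2\|v\|^2-2s\eta\Big]\le-U\big[\eta^2/\|v\|^2-2s\gamma\|v\|\big].\tag{17}$$

When $g_*>0$ and $\gamma$ is small, this is a strict gain of order $\Lambda$. Replacing $v$ by a constant minus $v$ on $\Omega$ handles deviations of the opposite sign.

*The lower bounds* follow from Jensen's inequality,

$$\int e^{-Y}dW\ge\exp[-\mathcal S(Q)-\mathbb E_QY],$$

where $Q$ is a trial law and $\mathcal S(Q)$ its relative entropy. For a piece of chain in one cavity we use the ground-state process of Donsker and Varadhan [12].

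Let $\psi>0$ minimize (5) in that cavity at some fixed finite coupling. Then $w=\nabla^2\psi/\psi$ is bounded. The Dirichlet heat kernel $h_u$ of $-\nabla^2+w$ is at most $e^{Cu}$ times the free kernel. By the spectral gap,

$$|h_u(x,x')-\psi(x)\psi(x')|\le Ce^{-u/C}\qquad(u\ge1).$$

For $y$ near the center of the cavity, let $Q_y$ be the diffusion started at $y$ with transition density $\psi(x')h_u(x,x')/\psi(x)$. Its density relative to Brownian motion is $e^{-\int w}\psi(x_t)/\psi(y)$ on paths of duration $t$ that stay in the cavity. Given $x_s=x$, its return density at time $s+u$ is $h_u(x,x)$. This is at most $(1+Cu)p_u$ for $u\le1$, and at most $\psi(x)^2+Ce^{-u/C}$ for $u\ge1$. Using $-\int w\psi^2=\|\nabla\psi\|^2$, we obtain

$$\mathcal S(Q_y)\le t\|\nabla\psi\|^2+C,\qquad\mathbb E_{Q_y}(I-ct)\le\frac{t^2}{2}\int\psi^4+C(1+t).\tag{18}$$

The same kernel bounds show that the mean occupation density at $x$ is at most $C(t+|x-y|^{-1})$.

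Take $t=T$ and note that $z(1+T)=o(\Lambda)$. Use the coupling $g_*$ if it is finite. Otherwise use an arbitrarily large fixed coupling, for which $\int\psi^4$ approaches $1/V_i$. Integrating over $y$ gives

$$Z[\text{chain entirely in }\Omega_i]\ge e^{-F_i-o(\Lambda)} .\tag{19}$$

A bridging state is needed only when $\beta<\infty$. Choose fractions $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$, and fixed functions $\psi_1,\psi_2$ as above, so that eventually

$$\sum_i\Big[\alpha_iT\|\nabla\psi_i\|^2+\alpha_i^2U\!\int\psi_i^4\Big]\le F_{12}+\gamma\Lambda .\tag{20}$$

For this, take $\alpha_i$ close to the weight of $\rho_{\Omega_1\cup\Omega_2}$ in $\Omega_i$, with coupling $\alpha_ig_*$, or a large fixed coupling if $g_*=\infty$.

The trial chain has three parts. The first has length $\alpha_1T$, lies in $\Omega_1$ and ends at $y_1$. The second is a connector of length $\sigma\le\delta T$ from $y_1$ to $y_2$, where $0<\delta<\alpha_2/2$ is fixed. The remainder starts at $y_2$ and lies in $\Omega_2$. Each $y_i$ ranges over a small fixed ball at the center of $\Omega_i$. The two outer parts have the laws $Q_{y_i}$, the first being read backwards.

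Let $\nu$ be the measure on confined Brownian connectors of all lengths, weighted by $e^{-\kappa\sigma}d\sigma$. Here $\kappa=A'(1+g)=o(\Lambda)$, with $A'$ large and fixed and $A'\delta\ge\beta+2$. The total mass of $\nu$ is $G(y_1,y_2)$, the Dirichlet Green's function of $-\nabla^2+\kappa$ in $\Omega$.

To bound $G$ from below, take two balls of radius $a/2$ centered on the axis at depth $\gamma$ inside the spheres. Their separation is $L'=L+2\gamma$. The heat kernel of $\mathcal C$ factorizes into axial and transverse parts. Between these balls, at time $s=L'a/2j_0$, it is at least a power of $a$ times

$$\exp\big(-L'^2/4s-j_0^2s/a^2\big)=e^{-j_0L'/a}.$$

Joining each ball to $y_i$ inside $\Omega_i$, in a time between $1/4$ and $1/2$, costs only another power of $a$. Letting $\gamma\to0$,

$$G(y_1,y_2)\ge e^{-\kappa-(1+o(1))B}=e^{-\beta\Lambda-o(\Lambda)} .\tag{21}$$

The free kernel gives $\int_{\sigma>\delta T}(1+\sigma)\,d\nu\le Ce^{-\kappa\delta T}$, which is eventually at most $e^{-\Lambda}G(y_1,y_2)$. Hence the restriction of $\nu$ to $\sigma\le\delta T$ has mass at least $G(y_1,y_2)/2$. Its normalized version $\nu'$ is our law for the connector.

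The connector's self-contacts are bounded by removing the loop. If $h^\Omega_u\,$ is the Dirichlet heat kernel of $\Omega$, then $h^\Omega_u(x,x)\le p_u$, and

$$\int I\,d\nu=\int dx\,G(y_1,x)\,G(x,y_2)\int_\varepsilon^\infty e^{-\kappa u}h_u^\Omega(x,x)\,du\le c\int\sigma\,d\nu .\tag{22}$$

Since $I\ge0$, it follows that $z\,\mathbb E_{\nu'}(I-c\sigma)\le2zc\,e^{-\Lambda}$. This tends to zero by (4).

The two outer parts never meet. Their mean number of contacts with the connector is at most

$$C\Big[\delta T^2+\sum_i\mathbb E_{\nu'}\!\int_0^\sigma\frac{dt}{|x_t-y_i|}\Big],$$

with $C$ independent of $\delta$. The connector's mean occupation density is at most $2G(y_1,x)G(x,y_2)/G(y_1,y_2)$. Within distance $\kappa^{-1/2}$ of $y_i$, Harnack's inequality bounds this by $C/|x-y_i|$. Outside that distance, $|x-y_i|^{-1}\le\kappa^{1/2}=o(T)$. These contacts therefore cost at most $C\delta U+o(\Lambda)$.

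Every trial chain has $M_i\ge\alpha_iM/2$ in both spheres. Integrating over $\sigma$ counts a path with weight at most $\delta T$. Jensen's inequality, with (18) and (20)–(22), now gives

$$\liminf\frac1\Lambda\ln Z\big[M_i\ge\alpha_iM/2,\ i=1,2\big]\ge-\beta-e_{12}-\gamma-C\delta .\tag{23}$$

We send $\delta$ and then $\gamma$ to zero. Let $Z$ be the total weight. Only $\mathcal A_i$ and $\mathcal A_{12}$ contribute to $\langle M_i\rangle$, so (16), (19) and (23) yield

$$\frac1\Lambda\ln\frac{Z\langle M_i\rangle}{M}\to-\min\{e_i,\ \beta+e_{12}\}.$$

Subtracting the two cases proves (6). The same bounds identify the dominant set of paths, and (17) then proves (a) and (b).

We turn to the mean-field equations of Ref. [2], with all excited states retained. They describe an ideal confined chain $Q_*$ in the potential $g\rho_{Q_*}$, where $\rho_Q$ is the mean of $m$ under $Q$. By the Gibbs variational principle, $Q_*$ minimizes $\mathcal S(Q)+2U\int\rho_{Q_*}\rho_Q$. Convexity of the square then shows that it minimizes

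$$\Phi(Q)=\mathcal S(Q)+U\|\rho_Q\|^2 .$$

Try the mixture, with weights $\alpha_i$, of the two stationary diffusions with densities $\psi_i^2$. No path in this mixture uses the conduit. Convexity of $\mathcal S$ and (20) give $\Phi(Q_*)\le F_{12}+\gamma\Lambda+C$. On the other hand, with $f$ chosen as in (15) for $D=\Omega_1\cup\Omega_2$, the Gibbs principle gives

$$\Phi(Q)\ge TE(\Omega)-\ln|\Omega|-U\|f\|^2+U\|\rho_Q-f\|^2 .$$

Comparing the two bounds and letting $\gamma\to0$, we find for $g_*>0$ that

$$\|\rho_{Q_*}-\rho_{\Omega_1\cup\Omega_2}\|\to0\qquad\text{for every }\beta\in[0,\infty].\tag{24}$$

Thus *the limiting mean-field density does not depend on the barrier*. Suppose the repulsion is strong enough that $e_{12}<e_1$, so that this density occupies both spheres. Mean-field theory then predicts a finite $K$. By (b), the prediction is asymptotically exact when $\beta<e_1-e_{12}$. When $\beta>e_1-e_{12}$, Eq. (6) shows that it is too small by a factor exponential in $\Lambda$.

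Equation (24) also explains the failure of ground state dominance seen in Ref. [2]. For sealed spheres the eigenstates can be taken to lie in one sphere each, so no single one can reproduce a density that occupies both. The mean field lowers its energy by mixing two alternatives that a real chain must choose between. The exact result in this case is $\ln K=F_2-F_1+o(\Lambda)$, and for strong repulsion it grows as $M^2$ with no turnover.

A wide aperture needs no further work. Let $\Omega$ be a fixed connected Lipschitz container, such as two overlapping spheres, and retain the last two conditions of (4). Equations (14), (15), (17) and (18) apply with $D=\Omega$ and no conduit. They give $\ln Z=-F(\Omega)+o(\Lambda)$ and, for $g_*>0$, $m\to\rho_\Omega$. The ground-state equation is then asymptotically exact for the interacting chain. As $g\to\infty$, $K$ tends to the ratio of the volumes on the two sides of the aperture.

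*In summary*, we have obtained the partition coefficient of the three-dimensional Edwards chain in two connected cavities, replacing a numerical mean-field turnover by the asymptotically exact law (6). For strong repulsion, the height of the peak is fixed by the conduit and the volume ratio alone. The peak precedes a discontinuous bridging transition, beyond which mean-field theory becomes correct. The result is of leading order, and we do not claim quantitative accuracy for the small cavities of Refs. [2,4]. The blob regime $z\gtrsim T$ and the crossover for a shrinking hole in a thin wall are not treated.
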